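\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\nb}{\bar n}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A speed limit at all times for correlation spreading in the Mott phase of the Bose-Hubbard model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench from a Mott state, single-particle correlations in the Bose-Hubbard model (BHM) appear to spread with a finite group velocity. In dimensions $d>1$ this picture rests on approximate theories and on short-time simulations and experiments, while the best published rigorous light cone has radius $t^d$, up to logarithms. We prove bounds that are linear in $t$ for the exact dynamics, in every dimension and at every integer filling $\nb$. To leading order in $J/U$, with an error that is uniform in time and system size, the mean distance travelled by single-particle correlations along a unit vector $\ee$ is at most $2(2\nb+1)J\,|\ee|_1\,t$. The anisotropic group velocity of a single doublon-holon pair is thus a limit on the mean speed at all times. The proof compares the entanglement needed to support pair coherence across a cut with the entanglement that hopping can deliver. For arbitrary interaction strength we also prove that the entanglement of a fixed block with all sites beyond a distance $R$ is $O(Jt/R)$.
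\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms in an optical lattice realize the Bose-Hubbard model (BHM) and allow its dynamics to be followed in real time \cite{Jaksch,Bloch}. When the hopping $J$ is switched on in a Mott insulator, correlations are seen to spread ballistically in one \cite{Cheneau} and two \cite{Takasu} dimensions. We ask whether the velocity seen at short times limits the exact dynamics at all times.

The Lieb-Robinson theorem \cite{LR} does not apply, because boson hopping is unbounded, and some bosonic models do have accelerating signals \cite{EisertGross}. Linear or nearly linear light cones are known for the BHM for states with empty regions \cite{Schuch,FLS}, for perturbations of stationary states \cite{KS,YL}, and in one dimension \cite{YL}. For a Mott state in $d$ dimensions, the best published light cone is that of Kuwahara, Vu and Saito \cite{KVS}, recently rederived by Elgart and Lemm \cite{EL}. Its radius is $t^d$ up to logarithms. The obstacle is that bosons might collect on lines along which signals travel quickly. Kuwahara and Lemm \cite{KL} used translation invariance and energy conservation to obtain better exponents for an on-site repulsion $n^p$ with large $p$. Their theorem requires $p>d+1$, which excludes the BHM.

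Approximate methods give more detailed predictions. In one dimension, doublon-holon theory gives a group velocity $6J$ at unit filling and large repulsion $U$ \cite{Barmettler}, and a distinct phase velocity \cite{Despres}. Krutitsky {\it et al.} \cite{Krutitsky} expanded in the inverse coordination number and found $6J$ along the axes and $6\sqrt d\,J$ along the main diagonal. Mokhtari-Jazi, Fitzpatrick and Kennett \cite{MFK} computed both velocities across the Mott phase for $d=1,2,3$ from a truncated two-particle irreducible effective theory. They found an anisotropic group velocity and a phase velocity that becomes much larger as $U/J$ grows. Kaneko and Danshita \cite{KD} later estimated both velocities in two dimensions with tensor networks. None of these calculations has an error bound that is uniform in time. The quench creates a nonzero density of excitations, so their collisions cannot be neglected indefinitely.

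Here we treat the quench and the observable of Ref.~\cite{MFK} without truncating the equations of motion or the occupation numbers. We show that: i) to leading order in $J/U$, single-particle correlations spread at most linearly in time, for all times and in every dimension; ii) the velocity in this bound is the doublon-holon group velocity, including its dependence on direction and filling; iii) entanglement spreads at most linearly for every $U$; and iv) the linear dependence on time in i) cannot be improved. To our knowledge, i) and iii) are the first bounds on the spreading of single-particle correlations and of entanglement after a Mott quench in $d>1$ that are linear at all times.

Section~\ref{sec:model} sets out the model and the method, Sec.~\ref{sec:results} states the results, and Sec.~\ref{sec:disc} discusses their scope. The proofs are in Appendices~\ref{app:A} and \ref{app:B}.

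\section{Model and methodology}
\label{sec:model}

We work on a periodic cubic lattice with $N_s=L^d$ sites, $L\ge4$, and set $\hbar$ and the lattice spacing to one. The initial state $\Omega$ has $\nb\ge1$ bosons on every site. Up to a function of the conserved total particle number, the Hamiltonian is
\begin{equation}
H(t)=U\hat D+J(t)\,T,\qquad \hat D=\frac12\sum_x\delta_x^2,\qquad T=-\sum_{(x,y)}a_x^\dagger a_y ,
\end{equation}
where $U>0$, $\delta_x=n_x-\nb$, and $(x,y)$ runs over ordered pairs of neighbours. The hopping is any continuously differentiable, nondecreasing function of $t\ge0$ with $0\le J(t)\le J_f$. This covers the ramp of Ref.~\cite{MFK} and the sudden quench $J\equiv J_f$. We write $\psi(t)$ for the evolved state and $\eps=J_f/U$. The letter $C$ denotes constants that depend only on $d$ and $\nb$.

The single-particle density matrix is
\begin{equation}
\rho_1(\rr,t)=\av{a_x^\dagger a_{x+\rr}}=\frac1{N_s}\sum_\kk e^{i\kk\cdot\rr}n_\kk(t).
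\end{equation}
It is real and even by inversion symmetry. We split $a_x=b_x+h_x^\dagger$, where $b=a\,{\bf 1}[n>\nb]$ removes an excess particle and $h=a^\dagger{\bf 1}[n<\nb]$ fills a hole. For $y=x+\rr\ne x$,
\begin{equation}
\rho_1(\rr,t)={\rm Re}\left[F(\rr,t)+\av{b_x^\dagger b_y}+\av{h_y^\dagger h_x}\right],\qquad F(\rr,t)=\av{h_xb_y+b_xh_y}.
\label{eq:split}
\end{equation}
At strong coupling the pair amplitude $F$ is of order $\eps$, and the other two terms are $O(\eps^2)$.

For a set of sites $A$ with complement $B$, let $S_A$ be the von Neumann entropy of $A$ and $|\partial A|$ the number of bonds joining $A$ to $B$. The largest entropy per cut bond in $\psi(t)$ is
\begin{equation}
s(t)=\max_{A,B\neq\emptyset} S_A/|\partial A| .
\end{equation}

The method has two steps. First, we bound $s(t)$ from above. The rate at which entanglement crosses a bond is controlled by mean occupations, which are fixed by translation invariance and the energy balance. Rare, highly occupied regions therefore do no harm. Second, we bound $s(t)$ from below in terms of $F$. A pair amplitude of order $\eps$ between modes whose occupation is of order $\eps^2$ requires entanglement, and a pair of length $R$ requires it across $R$ different cuts. Both bounds contain a factor $\eps^2\ln(1/\eps)$, which cancels and leaves a velocity that is independent of $U$.

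Several ingredients come from earlier work. The Schmidt-basis formula for the entanglement rate is that of Refs.~\cite{Dur,Childs}, and for finite-dimensional sites a linear bound on $s(t)$ is known \cite{VAMV}. The use of translation invariance and energy to control occupations follows Ref.~\cite{KL}, and our change of frame is a Schrieffer-Wolff transformation \cite{SW}. The picture of entanglement carried by pairs is due to Calabrese and Cardy \cite{CC} and was applied to doublons and holons in Ref.~\cite{Yamashika}. Sharp lower bounds on entanglement from second moments are known for two modes \cite{Giedke,Adesso}. We prove the many-mode bound that we need in Appendix~\ref{app:B}.

\section{Results}
\label{sec:results}

\subsection{Arbitrary dimension}

Fix a direction $\ee=\mm/|\mm|$, with $\mm$ a nonzero integer vector. On the periodic lattice, $|\ee\cdot\rr|$ means the distance from $\mm\cdot\rr$ to $L\mathbb Z$, divided by $|\mm|$. Let $R>0$ be such that $R|\mm|$ is an integer that divides $L$ and is at most $L/2$. Define
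\begin{equation}
w(\rr)=\min\left\{1,\frac{|\ee\cdot\rr|}{R}\right\},\qquad v=2(2\nb+1)J_f,\qquad v_\ee=v\,|\ee|_1,\qquad {\cal A}=2\nb(\nb+1)\sqrt{2d}\;\eps ,
\end{equation}
where $|\ee|_1=\sum_i|e_i|$. As explained in Sec.~\ref{sec:1d}, ${\cal A}^2$ is the squared envelope, summed over $\rr$, of the wave that a sudden quench emits. For a function $g(\rr)$ we write $\|g\|_w^2=\sum_\rr w|g|^2$ and $\tilde g_\kk=\sum_\rr e^{-i\kk\cdot\rr}g(\rr)$.

\begin{theorem}
\label{thm:corr}
There is an $\eps_0>0$, depending only on $d$ and $\nb$, such that the following holds for $0<\eps\le\eps_0$. For all $t\ge0$, all $L$, $\ee$, $R$ as above, all $M\ge2$ and every real function $g$,
\begin{equation}
\Big|\sum_\rr w(\rr)g(\rr)\rho_1(\rr,t)\Big|\le{\cal A}\sqrt{\gamma\,\frac{v_\ee t+C}{R}}\;\|g\|_w+CM\eps^2\max_\kk|\tilde g_\kk|,
\qquad \gamma=\frac{\ln(1/\eps)+C}{(1-M^{-2})\ln M}.
\label{eq:main}
\end{equation}
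The same bound holds for $F$ in place of $\rho_1$, with complex $g$.
\end{theorem}

Two choices of $g$ make the content explicit. For the second, let $\rho_1^{\rm c}$ be the Fourier transform of $n_\kk$ after its values have been clipped to the interval $|n_\kk-\nb|\le\eps\ln(1/\eps)$. It equals $\rho_1$ unless $n_\kk-\nb$ develops peaks much higher than its natural scale $\eps$.

\begin{corollary}
\label{cor}
Under the same conditions, whenever $|\ee\cdot\rr|\ge R$,
\begin{equation}
|\rho_1(\rr,t)|\le\frac1{N_s}\sum_\kk\Big|\sum_{\rr'}e^{-i\kk\cdot\rr'}w(\rr')\rho_1(\rr',t)\Big|\le C\eps\sqrt{\frac{1+J_ft}{R}}+C\eps^{3/2}.
\label{eq:L1}
\end{equation}
Moreover, with $\eta=C\ln\ln(1/\eps)/\ln(1/\eps)$,
\begin{equation}
\frac1{{\cal A}^2}\sum_\rr\min\left\{1,\frac{|\ee\cdot\rr|}{R}\right\}|\rho_1^{\rm c}(\rr,t)|^2\le(1+\eta)\frac{v_\ee t+C}{R}+\eta .
\label{eq:L2}
\end{equation}
\end{corollary}

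The error $\eta$ vanishes as $\eps\to0$ and does not depend on $t$, $L$ or $R$. Multiplied by $R$, Eq.~(\ref{eq:L2}) says that the mean distance travelled along $\ee$, capped at $R$ and weighted by $|\rho_1^{\rm c}|^2/{\cal A}^2$, is at most $v_\ee t$ to leading order. In particular, the weight beyond distance $R$ is at most $v_\ee t/R$ to that order. The middle expression in Eq.~(\ref{eq:L1}) does not become small when a wave merely disperses, so that bound also limits how far the wave has moved.

Theorem~\ref{thm:corr} rests on a bound on entanglement. We use the squashed entanglement $E_{\rm sq}$ \cite{CW}, which vanishes exactly on separable states \cite{BCY}.

\begin{theorem}
\label{thm:ent}
For all $d$, $\nb$, $L$ and $t\ge0$ the following hold.

(a) For every $U$, $\;s(t)\le(8/e)\sqrt{\nb(\nb+1)}\,J_ft$.

(b) For $\eps\le\eps_0$, with $\kappa^2=2d\,\nb(\nb+1)$,
\begin{equation}
s(t)\le2\kappa^2\eps^2\,[\ln(1/\eps)+C]\,(vt+C).
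\label{eq:sb}
\end{equation}

(c) Let $X$ be a cube of side $\ell$, let $R<L$ be any positive multiple of $\ell$, and let $X_R$ be the set of all sites at distance at least $R$ from $X$ in the maximum norm. For every $U$,
\begin{equation}
E_{\rm sq}(X:X_R)\le\frac{2d\,\ell^d\,s(t)}{R}\le6d\sqrt{\nb(\nb+1)}\;\ell^d\,\frac{J_ft}{R}.
\end{equation}
\end{theorem}

Parts (a) and (c) have no error term. They hold throughout the Mott phase and also for quenches beyond it.

\subsection{One dimension}
\label{sec:1d}

To see how tight Theorem~\ref{thm:corr} is, take a sudden quench and let $U\to\infty$ at fixed $L$ and $J_ft$. The standard one-pair calculation (see Ref.~\cite{Barmettler} for $d=1$), recalled in Appendix~\ref{app:pair}, gives in any dimension
\begin{equation}
F(\rr,t)=2\nb(\nb+1)\eps\left[\chi_0(\rr)-e^{-iUt}\chi_t(\rr)\right]+O(\eps^2),\qquad \chi_t=e^{ivt\Delta'/2}\chi_0 .
\label{eq:pair}
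\end{equation}
Here $\chi_0$ is the indicator function of the $2d$ neighbours of the origin, and $\Delta'$ is the adjacency matrix with the bonds at the origin removed. The moving part of $F$ has squared norm ${\cal A}^2$. Away from the origin its dispersion is $U-v\sum_i\cos k_i$, whose largest group velocity along $\ee$ is $v_\ee$. The error in Eq.~(\ref{eq:pair}) is not uniform in time.

On the infinite chain,
\begin{equation}
\chi_t(r)=\frac2\pi\int_0^\pi dk\,\sin k\,\sin(k|r|)\,e^{ivt\cos k}.
\end{equation}
A fraction $(2/\pi)\sin^2k\,dk$ of the weight moves at speed $v\sin k$, so the mean speed tends to $8v/(3\pi)\approx0.85v$. The constant $v$ in the bound on $F$ therefore cannot be replaced by anything smaller than $8v/(3\pi)$.

\subsection{Two and three dimensions}

A fixed fraction of $\chi_t$ moves ballistically in every dimension (Appendix~\ref{app:pair}). Hence $v_\ee t$ in Eq.~(\ref{eq:main}) cannot be replaced by a sublinear function of $J_ft$.

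At unit filling, $v_\ee$ equals $6J_f$ along a crystal axis, $6\sqrt2J_f\approx8.49J_f$ along a face diagonal, and $6\sqrt3J_f\approx10.39J_f$ along the body diagonal. These are the strong-coupling front velocities of Ref.~\cite{Krutitsky}, and they are largest along the main diagonal, as are the group velocities of Ref.~\cite{MFK}. Here they bound the mean speed in the exact dynamics. The anisotropy has a geometric origin: a plane normal to $\ee$ cuts $|\ee|_1$ bonds per unit area.

The phase velocity found in Ref.~\cite{MFK} grows roughly in proportion to $U$. Take $M=2$, $J_ft\ge1$ and $R$ of order $Ut$ in Eq.~(\ref{eq:main}). The left-hand and middle expressions in Eq.~(\ref{eq:L1}) are then $O(\eps^{3/2}\sqrt{\ln(1/\eps)})$. No leading-order correlation keeps pace with the phase velocity, however long one waits.

\section{Discussion and conclusions}
\label{sec:disc}

We have shown that the group velocity of one doublon-holon pair limits the mean speed of single-particle correlations at all times, to leading order at strong coupling and in any dimension. The proof assumes nothing about collisions, bound states or thermalization. For every interaction strength, entanglement obeys a bound that is linear in time.

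The results have three limitations. First, they are not Lieb-Robinson bounds on commutators, and the question of a linear light cone for arbitrary signals \cite{KL} is not settled here. Our tails are algebraic in $t/R$, so Refs.~\cite{KVS,EL} remain stronger at distances beyond $t^d$. Second, Theorem~\ref{thm:corr} leaves a background that is at best of order $\eps^2$, the density of excitations. Correlations of that size can occur in separable states, so our method does not constrain their range. Third, we have not evaluated $\eps_0$ or $C$. Theorem~\ref{thm:corr} therefore makes no quantitative prediction at $U/J_f=19.6$, the value used in the two-dimensional experiment \cite{Takasu}.

\appendix

\section{Growth of entanglement}
\label{app:A}

Every state $\phi$ in this appendix is normalized, translation invariant, and lies in the finite-dimensional sector with $\nb N_s$ bosons. Thus $\av{n_x}=\nb$. We write $D(\phi)=\av{\delta_x^2}/2$. The positive and negative parts $\delta_\pm$ of $\delta$ have equal means, each at most $D$. Since $b^\dagger b\le(\nb+1)\delta_+$ and $h^\dagger h\le\nb\,\delta_-$,
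\begin{equation}
\av{b^\dagger b}\le(\nb+1)D,\qquad\av{h^\dagger h}\le\nb D,\qquad\av{bb^\dagger}\le\nb+1,\qquad hh^\dagger\le\nb .
\label{eq:occ}
\end{equation}

\subsection{Entanglement rate}

Let $\phi=\sum_j\sqrt{p_j}\,|j\rangle|j'\rangle$, with $p_j>0$, be the Schmidt decomposition across the cut. Define $\Gamma(O)=\langle\phi|[\ln\rho_A,O]|\phi\rangle$, with the logarithm taken on the support of the reduced state $\rho_A$. Because $z^2\ln z^2$ is continuously differentiable, $S_A$ is a continuously differentiable function of $\phi$, even where the Schmidt rank changes. If $i\dot\phi=G\phi$ with $G$ Hermitian, then $\dot S_A=i\Gamma(G)$. For $X$ acting on $A$ and $Y$ on $B$,
\begin{equation}
\Gamma(X\otimes Y)=\sum_{jk}\sqrt{p_jp_k}\,\ln(p_j/p_k)\,X_{jk}Y_{jk},
\label{eq:Gamma}
\end{equation}
with $X_{jk}=\langle j|X|k\rangle$ and $Y_{jk}=\langle j'|Y|k'\rangle$. So $\Gamma$ vanishes on operators that act on one side only, and $|\Gamma(O^\dagger)|=|\Gamma(O)|$.

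\begin{lemma}
\label{lem:rate}
For every $\lambda\ge1$,
\begin{equation}
|\Gamma(X\otimes Y)|\le2\ln\lambda\;\|X^\dagger\phi\|\,\|Y\phi\|+\frac{2}{e\lambda}\left(\|X\phi\|\,\|Y\phi\|+\|X^\dagger\phi\|\,\|Y^\dagger\phi\|\right).
\label{eq:rate}
\end{equation}
The same holds with $X$ and $Y$ exchanged on the right.
\end{lemma}

\begin{proof}
For $p\ge q$, apply $\ln z\le z/e$ to $z=\sqrt{p/q}/\lambda$. This gives
\[
\sqrt{pq}\,|\ln(p/q)|\le2\ln\lambda\,\sqrt{pq}+\frac{2(p+q)}{e\lambda},
\]
which is symmetric in $p$ and $q$. Insert it in Eq.~(\ref{eq:Gamma}) and use the Cauchy-Schwarz inequality, with $\sum_{jk}p_k|X_{jk}|^2\le\|X\phi\|^2$ and $\sum_{jk}p_j|X_{jk}|^2\le\|X^\dagger\phi\|^2$, and likewise for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}(a) and (c)]
Each cut bond carries two hopping terms. Lemma~\ref{lem:rate} with $\lambda=1$ bounds the contribution of each to $|\dot S_A|$ by $(4/e)\sqrt{\nb(\nb+1)}J_f$. Since $S_A(0)=0$, this proves (a).

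Squashed entanglement equals the entanglement entropy for pure states and does not increase when subsystems are discarded \cite{CW}. It is also monogamous: $E_{\rm sq}(XX':Y)\ge E_{\rm sq}(X:Y)+E_{\rm sq}(X':Y)$ \cite{KW}. Let $A$ be a cube of side $R$, tiled by $(R/\ell)^d$ translates of $X$. For each tile, the corresponding translate of $X_R$ lies in $B$. By translation invariance, $(R/\ell)^dE_{\rm sq}(X:X_R)\le S_A\le2dR^{d-1}s(t)$, which proves (c).
\end{proof}

\subsection{Strong-coupling transformation}

Write $u=J(t)/U\le\eps$ and $T=T_0+T_1$, where
\begin{equation}
T_0=-\sum_{(x,y)}(b_x^\dagger b_y+h_y^\dagger h_x),\qquad T_1=T_++T_+^\dagger,\qquad T_+=-\sum_{(x,y)}b_x^\dagger h_y^\dagger .
\end{equation}
The term $b_x^\dagger h_y^\dagger$ acts on occupations $m\ge\nb\ge n\ge1$ and raises $\hat D$ by $m-n+1$. Define $\Lambda_1=V-V^\dagger$ with
\begin{equation}
V=-\sum_{(x,y)}\sum_{n=1}^{\nb}\Big(\sum_{m\ge\nb}\frac{\sqrt{m+1}}{m-n+1}|m+1\rangle\langle m|\Big)_x\Big(\sqrt n\,|n-1\rangle\langle n|\Big)_y .
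\label{eq:V}
\end{equation}
Both factors are bounded, $[\hat D,\Lambda_1]=T_1$, and $V\Omega=T_+\Omega$.

Call a single-site operator a \emph{letter} if it shifts the occupation by a fixed amount between $-2$ and $2$, and either has norm at most one or equals $b$ or $b^\dagger$. A \emph{word} is a constant times a product of letters on a connected set of sites, its support. Expanding the commutators of overlapping terms writes
\[
Z=[\Lambda_1,T_0+\tfrac12T_1]=\sum_WW
\]
as a translation-invariant family of at most $CN_s$ words on at most three sites, closed under taking adjoints. For each $W$, let $P$ project onto occupation $\nb$ on all of its support, let $Q=1-P$, and let $\hat D_W$ be the part of $\hat D$ on the support. Set
\begin{equation}
Z'=\sum_W(PWP+QWQ),\qquad \Lambda_2=\sum_W\big(\hat D_W^{-1}QWP-PWQ\hat D_W^{-1}\big).
\end{equation}
Then $\Lambda_2$ is anti-Hermitian and $[\hat D,\Lambda_2]=Z-Z'$. Each $QWP$ is a multiple of a product of single-site matrix units, so $\Lambda_2$ and $Z-Z'$ are sums of bounded words. Since $T_0\Omega=0$ and $\|T_+\Omega\|^2=\kappa^2N_s$,
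\begin{equation}
\langle\Omega|[\Lambda_1,T]|\Omega\rangle=-2\kappa^2N_s,\qquad Z'\Omega=-\kappa^2N_s\Omega .
\label{eq:vac}
\end{equation}

Let $\Lambda=u\Lambda_1+u^2\Lambda_2$, which commutes with translations and conserves particle number. The commutator series give
\begin{equation}
\begin{aligned}
e^\Lambda(\hat D+uT)e^{-\Lambda}&=\hat D+uT_0+u^2Z'+{\cal R}_3,\\
e^\Lambda Te^{-\Lambda}&=T+u[\Lambda_1,T]+{\cal R}_2,\\
(\partial_ue^\Lambda)e^{-\Lambda}&=\Lambda_1+{\cal R}_1,
\end{aligned}
\label{eq:SW}
\end{equation}
where ${\cal R}_k$ collects the terms of order $u^k$ and higher. We claim that for $\eps\le\eps_0$ and $D(\phi)\le1$,
\begin{equation}
|\av{{\cal R}_k}|\le C\eps^kN_s,\qquad|\Gamma({\cal R}_k)|\le C\eps^k|\partial A| .
\label{eq:rem}
\end{equation}

To see this, first substitute $[\hat D,\Lambda]=uT_1+u^2(Z-Z')$. Every term of ${\cal R}_k$ is then a $j$-fold commutator of $\Lambda_1$'s and $\Lambda_2$'s with one of $T_0$, $T_1$, $Z-Z'$, $\Lambda_1$, $\Lambda_2$. Its prefactor is at most $2\eps^{\max(j,k)}/j!$. Each commutator adds at most two sites to a support. At depth $j$ there are thus at most $C^{j+1}j!$ words per site, each with coefficient at most $C^{j+1}$ and at most $2j+3$ sites.

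Such a word has at most $j+1$ letters on each site. It has at most two unbounded letters, on distinct sites $x$ and $y$. If $X$ is the product of its letters on any subset of sites, then $X^\dagger X$ and $XX^\dagger$ are diagonal and at most $(n_x+2j+1)(n_y+2j+1)$. Hence $\|X\phi\|,\|X^\dagger\phi\|\le C(j+1)$. This bounds the expectation of the word and, by Lemma~\ref{lem:rate} with $\lambda=1$, its value of $\Gamma$. Only words whose support contains a cut bond contribute to $\Gamma$, and there are at most $C^{j+1}j!\,(j+1)^d|\partial A|$ of them. Summing over $j$ proves Eq.~(\ref{eq:rem}) for small $\eps_0$.

\subsection{Density of excitations}

By Eq.~(\ref{eq:occ}), $|\av{T_0}|\le CDN_s$ and $|\av{T_1}|\le C\sqrt DN_s$. The energy $E=\av{\hat D+uT}_\psi/N_s$ obeys $E(0)=0$ and $\dot E=\dot u\av T_\psi/N_s$. Since $\int|\dot u|\,dt\le\eps$, the maximum $D_*$ of $D(\psi)$ on $[0,t]$ satisfies $D_*\le C\eps(\sqrt{D_*}+D_*)$. Therefore $D_*\le C\eps^2$.

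Along the path $e^{\sigma\Lambda}\psi(t)$, the derivative of $\av{\hat D}$ is $\av{uT_1+u^2(Z-Z')}$. So $|dD/d\sigma|\le C(\eps\sqrt D+\eps^2)$, and
\begin{equation}
D(e^{\sigma\Lambda}\psi(t))\le C\eps^2\qquad(0\le\sigma\le1,\ t\ge0).
\label{eq:crude}
\end{equation}

We will use the following consequence. Let $X$ be the product of the letters on some subset of the support of a word in $\Lambda_1$, $Z$ or $[\Lambda_1,T]$. Let $Q_X$ project onto the configurations in which some site of that subset has $\delta\ne0$. Then $Q_XX^\dagger XQ_X\le C\sum\delta_x^2$, with the sum over the subset. For the states in Eq.~(\ref{eq:crude}) this gives
\begin{equation}
\|Q_X\phi\|\le C\eps,\qquad\|XQ_X\phi\|\le C\eps,\qquad\|X^\dagger Q_X\phi\|\le C\eps .
\label{eq:small}
\end{equation}
In particular, the expectation of such a word, or of $PWP+QWQ$, differs by $O(\eps)$ from its value in $\Omega$.

Now take $\phi(t)=e^\Lambda\psi(t)$ and $\tilde D=D(\phi(t))$. Equations (\ref{eq:vac})--(\ref{eq:small}) give
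\[
E=\tilde D-\kappa^2u^2+O(\eps^3),\qquad\dot E=\dot u\left[\av{T_1}_\phi/N_s-2\kappa^2u+O(\eps^2)\right].
\]
Summing over the neighbours $y$ of a site, Eq.~(\ref{eq:occ}) gives $\|\sum_yh_y^\dagger\phi\|^2\le2d\nb+C\eps^2$. The Cauchy-Schwarz inequality then yields $|\av{T_1}_\phi|/N_s\le2\kappa\sqrt{\tilde D}+C\eps^3$. Integrating $\dot E$,
\[
\tilde D(t)\le y(t)\equiv\kappa^2u(0)^2+C\eps^3+2\kappa\int_0^t\dot u\sqrt{\tilde D}\,dt' .
\]
Thus $d\sqrt y/dt\le\kappa\dot u$, so $\sqrt y\le\kappa\eps+C\eps^{3/2}$ and
\begin{equation}
\tilde D(t)\le\kappa^2\eps^2+C\eps^{5/2}\qquad\text{for all }t.
\label{eq:sharp}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ent}(b)}

By Eq.~(\ref{eq:SW}), $\phi(t)$ evolves with the generator
\[
G=U(\hat D+uT_0+u^2Z'+{\cal R}_3)+i\dot u(\Lambda_1+{\cal R}_1).
\]
We have $\Gamma(\hat D)=0$, and Eq.~(\ref{eq:rem}) covers the remainders. Three terms are left.

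For $T_0$, each cut bond carries two terms $b^\dagger b$ and two terms $h^\dagger h$. Lemma~\ref{lem:rate} with $\lambda=1/\eps$, together with Eq.~(\ref{eq:occ}), gives
\[
|\Gamma(T_0)|\le\left[4(2\nb+1)\tilde D\ln(1/\eps)+C\eps^2\right]|\partial A| .
\]
This is where the velocity $v$ enters.

For $\Lambda_1$, each factor $X$ in Eq.~(\ref{eq:V}) satisfies $X^\dagger=X^\dagger Q_X$. Lemma~\ref{lem:rate} with $\lambda=1/\eps$ and Eq.~(\ref{eq:small}) give $|\Gamma(\Lambda_1)|\le C\eps\ln(1/\eps)|\partial A|$.

For $Z'$, consider a word $W=X\otimes Y$ that crosses the cut. Write $P=P_A\otimes P_B$ and $Q_{A,B}=1-P_{A,B}$. The operator $PWP$ is a multiple of $P$, and $\Gamma(P)=\Gamma(Q_A\otimes Q_B)$. Also
\[
QWQ=Q_AXQ_A\otimes Y+Q_AXP_A\otimes YQ_B+P_AXQ_A\otimes Q_BY+P_AXP_A\otimes Q_BYQ_B .
\]
Apply Eq.~(\ref{eq:rate}) with $\lambda=1$ to $Q_A\otimes Q_B$ and to these four terms. In every case both products on the right contain a factor bounded by Eq.~(\ref{eq:small}). Hence $|\Gamma(Z')|\le C\eps|\partial A|$.

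Adding these bounds and using Eq.~(\ref{eq:sharp}),
\[
\Big|\frac{d}{dt}S_A(\phi(t))\Big|\le\left[2v\kappa^2\eps^2\ln(1/\eps)+CJ_f\eps^2+C\dot u\,\eps\ln(1/\eps)\right]|\partial A| .
\]
The last term integrates to at most $C\eps^2\ln(1/\eps)|\partial A|$. Along $e^{\sigma\Lambda}\psi$, the entropy changes at the rate $|\Gamma(u\Lambda_1+u^2\Lambda_2)|\le C\eps^2\ln(1/\eps)|\partial A|$. Applying this at times $0$ and $t$ converts the bound on $S_A(\phi)$ into Eq.~(\ref{eq:sb}). \qed

\section{Single-particle correlations}
\label{app:B}

\subsection{Entanglement required by pair coherence}

\begin{lemma}
\label{lem:cost}
Consider a pure state with a bounded number of quanta in finitely many bosonic modes, divided between $A$ and $B$. Let $c_i$ and $c_i'$ annihilate orthonormal modes of $A$ and of $B$, respectively. Put $f_i=\av{c_ic_i'}$ and $\nu_i=\av{c_i^\dagger c_i+c_i'^\dagger c_i'}$, and suppose $f_i\neq0$. Then
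\begin{equation}
S_A\ge\sum_i\frac{2|f_i|^2}{1+\nu_i}\ln\frac{|f_i|}{\nu_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ consist of $n$ copies of the state. We construct a projector that accepts $\Psi$ but has exponentially small probability in every product state.

Let $K_i$, $N_i^A$ and $N_i^B$ be the sums over copies of $c_ic_i'$, $c_i^\dagger c_i$ and $c_i'^\dagger c_i'$, and let $N_i=N_i^A+N_i^B$. The operators $K_i^\dagger K_i$, $N_i^A$, $N_i^B$ all commute. From $[K_i,K_i^\dagger]=n+N_i$ and $[N_i,K_i]=-2K_i$, induction gives
\begin{equation}
K_i^{\dagger q}K_i^q=\prod_{j=0}^{q-1}\left[K_i^\dagger K_i-j(n+N_i-j-1)\right].
\label{eq:su11}
\end{equation}
Fix $0<\zeta<1$. Set $\mu_i=n(1+\nu_i+2\zeta)$ and $q_i=\lfloor(1-\zeta)n^2|f_i|^2/\mu_i\rfloor$. Let $\Pi_A$ project onto the subspace where $N_i^A\le\av{N_i^A}_\Psi+n\zeta$ for all $i$, and define $\Pi_B$ likewise. Let $\Pi$ be $\Pi_A\Pi_B$ times the projector onto $K_i^\dagger K_i\ge q_i\mu_i$ for all $i$.

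In $\Psi$, the first two moments of $K_i^\dagger K_i/n^2$ tend to $|f_i|^2$ and $|f_i|^4$, because terms with distinct copy labels dominate. The variances of $N_i^{A}/n$ and $N_i^B/n$ also tend to zero. So $\|\Pi\Psi\|\to1$ as $n\to\infty$.

Let $\xi$ be a unit product vector across the cut, and write $\xi'=\Pi_A\Pi_B\xi=\xi_A\otimes\xi_B$ with $\|\xi_A\|,\|\xi_B\|\le1$. Let ${\cal K}=\prod_iK_i^{q_i}$. On the range of $\Pi$, the $j$th factor in Eq.~(\ref{eq:su11}) is at least $(q_i-j)\mu_i$. Since ${\cal K}^\dagger{\cal K}\geq 0$ commutes with $\Pi$,
\[
\|{\cal K}\xi'\|^2\ge\|\Pi\xi\|^2\prod_iq_i!\,\mu_i^{q_i}\ge\|\Pi\xi\|^2\prod_i(q_i\mu_i/e)^{q_i}.
\]
For an upper bound, expand ${\cal K}=\sum_I c_I\otimes c_I'$ over ordered lists $I$ of copy labels. The sum $\sum_Ic_I^\dagger c_I$ is the product over $i$ of $N_i^A(N_i^A-1)\cdots(N_i^A-q_i+1)$, and similarly on $B$. The triangle, Cauchy-Schwarz and arithmetic-geometric mean inequalities give
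\[
\|{\cal K}\xi'\|^2\le\sum_I\|c_I\xi_A\|^2\sum_I\|c_I'\xi_B\|^2\le\prod_i\left[n(\nu_i+2\zeta)/2\right]^{2q_i}.
\]
Together these show that
\[
\|\Pi\xi\|^2\le p_*\equiv\prod_i\left[\frac{e\,n^2(\nu_i+2\zeta)^2}{4q_i\mu_i}\right]^{q_i}.
\]

Keeping only the typical Schmidt terms of $\Psi$ changes it by $o(1)$ in norm and leaves at most $e^{n(S_A+\zeta)}$ terms \cite{BBPS}. The triangle and Cauchy-Schwarz inequalities then give $1-o(1)\le e^{n(S_A+\zeta)}p_*$. Taking logarithms, and letting $n\to\infty$ and then $\zeta\to0$,
\[
S_A\ge\sum_i\frac{|f_i|^2}{1+\nu_i}\ln\frac{4|f_i|^2}{e\,\nu_i^2}.
\]
The lemma follows because $4>e$.
\end{proof}

\begin{lemma}
\label{lem:matrix}
In the same setting, let $c_a$ and $c_b'$ run over orthonormal bases of the modes of $A$ and $B$, and let $N$ be the total number of quanta. For any matrix ${\cal G}$ with Frobenius norm $\|{\cal G}\|_2$ and operator norm $\|{\cal G}\|$, and any $M\ge2$,
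\begin{equation}
\Big|\sum_{ab}{\cal G}_{ab}\av{c_ac_b'}\Big|\le\|{\cal G}\|_2\sqrt{S_A/\theta}+M\|{\cal G}\|\av N,\qquad\theta=2(1-M^{-2})\ln M .
\end{equation}
\end{lemma}

\begin{proof}
The singular value decomposition turns the sum into $\sum_i\sigma_if_i$ for orthonormal modes, with singular values $\sigma_i$. The terms with $|f_i|\le M\nu_i$ contribute at most $M\|{\cal G}\|\av N$. For the others, $M^2\nu_i^2<|f_i|^2\le\nu_i(1+\nu_i)$, which implies $1/(1+\nu_i)>1-M^{-2}$. Lemma~\ref{lem:cost}, applied to these modes alone, gives $\sum|f_i|^2\le S_A/\theta$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr} and Corollary~\ref{cor}}

Embed each site isometrically in a two-mode Fock space by $|\nb+j\rangle\mapsto|j,0\rangle$ and $|\nb-j\rangle\mapsto|0,j\rangle$ for $j\ge0$. This leaves $S_A$ unchanged, and $\av N=\sum_x\av{|\delta_x|}\le2N_sD$ with $D=D(\psi(t))$. The two annihilation operators $\alpha$ and $\beta$ preserve the embedded space. On it,
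\[
b=\sqrt{\nb+1}\,\alpha+o,\qquad h=\sqrt{\nb}\,\beta+o',
\]
where $o$ and $o'$ only connect $|\delta|=j$ to $|\delta|=j-1$ for $j\ge2$, with matrix elements at most $C\sqrt j$. Consequently each of $b$, $h$, $\alpha$, $\beta$, $o$, $o'$, $o^\dagger$, $o'^\dagger$ maps $\psi$ to a vector of norm at most $C\sqrt D$. For $x\ne y$,
\[
\av{h_xb_y}=\sqrt{\nb(\nb+1)}\,\av{\beta_x\alpha_y}+\langle o_x'^\dagger\psi|b_y\psi\rangle+\sqrt{\nb}\,\langle o_y^\dagger\psi|\beta_x\psi\rangle .
\]
The last two terms here, and the last two terms of Eq.~(\ref{eq:split}), are inner products of such vectors. For any matrix ${\cal G}$ and vectors $\xi_x$, $\xi'_y$,
\[
\Big|\sum_{xy}{\cal G}_{xy}\langle\xi_x|\xi'_y\rangle\Big|\le\|{\cal G}\|\Big(\sum_x\|\xi_x\|^2\sum_y\|\xi'_y\|^2\Big)^{1/2}.
\]
Every submatrix of the circulant matrix $g(y-x)$ has operator norm at most $g_*=\max_\kk|\tilde g_\kk|$. These inner products therefore contribute at most $Cg_*N_sD$ when summed against $g(y-x)$. Applying Lemma~\ref{lem:matrix} to $\sum_{x\in A,y\in B}g(y-x)(\beta_x\alpha_y+\alpha_x\beta_y)$, we find for every $A$
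\begin{equation}
\Big|\sum_{x\in A,\,y\in B}g(y-x)F(y-x,t)\Big|\le\Big[2\nb(\nb+1)\frac{S_A}{\theta}\sum_{x\in A,\,y\in B}|g(y-x)|^2\Big]^{1/2}+CMg_*N_sD .
\label{eq:onecut}
\end{equation}
For real $g$ the same holds with $\rho_1$ in place of $F$.

Now choose $A$ at random. Divide the values of $\mm\cdot x$ modulo $L$ into intervals of $R|\mm|$ consecutive integers, with a uniformly random offset. This cuts the lattice into slabs. Assign each slab to $A$ or $B$ by an independent fair coin. Two sites separated by $\rr$ lie in different slabs with probability $w(\rr)$. Hence $x\in A$ and $x+\rr\in B$ with probability $w(\rr)/4$, and the mean of $|\partial A|$ is at most $N_s|\ee|_1/(2R)$. Average Eq.~(\ref{eq:onecut}), use $S_A\le s(t)|\partial A|$ and the Cauchy-Schwarz inequality, and divide by $N_s/4$:
\begin{equation}
\Big|\sum_\rr w\,g\,F\Big|\le2\sqrt{\nb(\nb+1)}\,\sqrt{\frac{|\ee|_1\,s(t)}{\theta R}}\;\|g\|_w+CMg_*D .
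\label{eq:general}
\end{equation}
This holds for every $U$, and also for $\rho_1$ when $g$ is real. Inserting Eqs.~(\ref{eq:sb}) and (\ref{eq:crude}), and noting that ${\cal A}^2=4\nb(\nb+1)\kappa^2\eps^2$, proves Theorem~\ref{thm:corr}.

The first inequality in Eq.~(\ref{eq:L1}) is Fourier inversion. For the second, let $\tilde g_\kk$ be the sign of the Fourier transform of $w\rho_1$. Then $g$ is real, $g_*\le1$, and $\|g\|_w\le1$ by Parseval's identity. Take $M=\eps^{-1/2}$.

For Eq.~(\ref{eq:L2}), let $\tilde g_\kk$ be the clipped value of $n_\kk-\nb$, so that $g=\rho_1^{\rm c}$ for $\rr\ne0$. The function $1-w(x-y)$ is the probability that $x$ and $y$ share a slab, so it is positive definite and equals one at $x=y$. It is therefore the Fourier transform of a probability distribution $\pi_{\mathbf q}$, and
\[
\sum_\rr w\,g\,\rho_1=\frac1{2N_s}\sum_{\kk,\mathbf q}\pi_{\mathbf q}(\tilde g_{\kk+\mathbf q}-\tilde g_\kk)(n_{\kk+\mathbf q}-n_\kk)\ge\frac1{2N_s}\sum_{\kk,\mathbf q}\pi_{\mathbf q}(\tilde g_{\kk+\mathbf q}-\tilde g_\kk)^2=\|g\|_w^2 .
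\]
The inequality holds because clipping is nondecreasing and does not increase differences. Combining it with Eq.~(\ref{eq:main}) and solving for $\|g\|_w$,
\[
\|g\|_w^2\le{\cal A}^2\gamma\,\frac{v_\ee t+C}{R}+2CM\eps^3\ln(1/\eps).
\]
The choice $M=1/[\eps\ln^2(1/\eps)]$ gives $\gamma\le1+\eta$ and proves Eq.~(\ref{eq:L2}). \qed

\subsection{The one-pair limit}
\label{app:pair}

Take $J\equiv J_f$, fix $L$ and $J_ft$, and let $U\to\infty$. Error terms in this subsection may depend on $L$ and $J_ft$. We have $\phi(0)=\Omega+\eps T_+\Omega+O(\eps^2)$. The state $\Omega$ is an eigenvector of $\hat D+\eps T_0+\eps^2Z'$, and $T_0$ preserves the subspace with one doublon and one holon, where $\hat D=1$. Duhamel's formula and Eq.~(\ref{eq:SW}) give, up to a global phase,
\[
\psi(t)=\Omega+\eps\left(e^{-iUt}e^{-iJ_ftT_0}-1\right)T_+\Omega+O(\eps^2).
\]
On translation-invariant one-pair states, $T_0$ acts on the relative coordinate as $-(2\nb+1)\Delta'$, and $T_+\Omega$ has amplitude $-\sqrt{\nb(\nb+1)}\,\chi_0$. This gives Eq.~(\ref{eq:pair}).

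Take this limit in Eq.~(\ref{eq:main}) with the phase $e^{-iUt}$ fixed, $g=F^*/\eps$ and $M=1/[\eps\ln^2(1/\eps)]$. Then let $L\to\infty$ and $R\to\infty$. The bound becomes
\[
\frac1{2d}\sum_\rr|\ee\cdot\rr|\,|\chi_t(\rr)|^2\le v_\ee t+C .
\]
Any improvement of $v_\ee t$ in Eq.~(\ref{eq:main}) would carry over to this inequality. For $\rho_1$, averaging over the phase gives the same conclusion with the left side halved.

It remains to check that the left side grows linearly in every dimension. The operator $\Delta'$ differs from the adjacency matrix $\Delta$ of $\mathbb Z^d$ by a rank-two operator. The wave operator ${\cal W}=\lim_{\tau\to\infty}e^{-i\tau\Delta'}e^{i\tau\Delta}$ therefore exists as a strong limit, by the Kato-Rosenblum theorem \cite{RS}. Its range is invariant under $\Delta'$ and orthogonal to the eigenvector of $\Delta'$ located at the origin. If the range were also orthogonal to $\chi_0$, then $\Delta$ and $\Delta'$ would agree on it. That would force ${\cal W}=1$, a contradiction. So $\chi_t$ keeps a nonzero overlap with a free wave as $t\to\infty$. The free velocity $v\sum_ie_i\sin k_i$ is nonzero for almost every $\kk$. Hence a fixed fraction of $\chi_t$ lies at $|\ee\cdot\rr|\ge cvt$ at late times, for some $c>0$.

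\end{document}
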